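\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title[Multi-Path Matroids]{Multi-Path Matroids: Structure and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin and de Mier characterized lattice path matroids by their flats.
We characterize the larger class of multi-path matroids: a connected
matroid is in this class if and only if its ground set has a cyclic
order in which the components of all minors between two cyclic flats
are arcs, and two rank inequalities hold. This yields a
polynomial-time recognition algorithm. We then determine the number of
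excluded minors for the class up to a polynomial factor. On $n$
elements there are $4^{n+O(\log n)}$ of them, which is also the number
of multi-path matroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lattice path matroid~\cite{lpm1} is a transversal matroid that is
presented by an antichain of intervals in a linear order. Using a
cyclic order instead gives the class $\cM$ of multi-path matroids of
Bonin and Gim\'enez~\cite{multi}. This class is closed under minors
and duals, and it contains the whirls as well as all lattice path
matroids.

The smaller class is well understood. Bonin and de Mier~\cite{lpm2}
characterized its connected members by their flats, recognized them in
polynomial time among transversal matroids, and found the excluded
minors for the subclass of notch matroids. Bonin~\cite{exmin} then
found the excluded minors for all lattice path matroids; $O(n)$ of
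them have $n$ elements. For multi-path matroids we know of no earlier
counterpart of any of these results. The closest work gives necessary
conditions: restrictions to proper flats are lattice path
matroids~\cite[Theorem 6.3]{multi}, and connected flats are cyclic
intervals. The latter is noted in~\cite{pos}, where Bonin
characterizes the much larger class of positroids by the positions of
connected flats and of the components of their contractions.

Section~\ref{sec:back} collects background. Section~\ref{sec:char}
characterizes multi-path matroids among all matroids
(Theorem~\ref{thm:char}), and Section~\ref{sec:recog} derives a
polynomial-time recognition algorithm (Theorem~\ref{thm:recog}). These
results extend the scope of Theorems 5.10 and 6.6 of~\cite{lpm2} to
$\cM$. The remaining sections treat excluded minors, where the two
classes differ sharply. Section~\ref{sec:family} constructs at least
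$4^n/n^{O(1)}$ excluded minors for $\cM$ on $n$ elements, and
Section~\ref{sec:count} shows that there are at most $n^{O(1)}4^n$
(Theorem~\ref{thm:count}). We do not obtain a list of all of them.

Our terminology follows~\cite{ox}. Unless we say otherwise, a matroid
$M$ has ground set $E$, size $n$, rank $r$, and nullity $m=n-r$.
Connected matroids are assumed to have at least two elements. The
nullity of a set $X$ is $\eta(X)$. The union of the circuits in $X$ is
$\cyc(X)$, and $X$ is \emph{cyclic} if $X=\cyc(X)$. The \emph{trace}
of $X$ on $Y$ is $X\cap Y$. Presentations of a rank-$r$ transversal
matroid have $r$ sets, and members of multisets are counted with
multiplicity. Matroids are counted up to isomorphism, and all implied
constants are absolute.

\section{Background}\label{sec:back}

Given a cyclic order on $E$, we identify $E$ with
$\mathbb{Z}/n\mathbb{Z}$. For integers $a\leq b\leq a+n$, the image in
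$E$ of the interval $(a,b]=\{a+1,\ldots,b\}$ is an \emph{arc}. We
denote it by the same symbol and call the interval a \emph{lift} of
the arc. A cyclic order is a \emph{multi-path ordering} of $M$ if some
antichain of arcs is a presentation of $M$, and $\cM$ consists of the
matroids that have such an ordering. Besides closure under minors and
duals, we use the fact that the disconnected members of $\cM$ are
lattice path matroids~\cite[Corollary 6.2]{multi}.

A multiset of nonempty proper arcs is \emph{monotone} if the
difference of any two of its members is an arc; equivalently, any two
nested members share an end. (This is the $D$-circular property
of~\cite{safe}.) Sorting all lifts of the $k\geq1$ members of such a
multiset gives a \emph{listing} $F_t=(a_t,b_t]$, for $t\in\mathbb{Z}$,
in which $a_t$ and $b_t$ are nondecreasing, $a_{t+k}=a_t+n$, and
$b_{t+k}=b_t+n$.

Define the function $\beta=\beta_M$ on the cyclic flats of $M$ by
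requiring
$$\sum_{F\supseteq Z}\beta(F)=r-r(Z)$$
for each cyclic flat $Z$, the sum being over cyclic flats. This is the
dual of Mason's $\alpha$ function; see~\cite{bkm}. If $F$ is a cyclic
flat, then the cyclic flats of $M/F$ are the sets $Z-F$ with $Z$ a
cyclic flat of $M$ containing $F$, and $\beta_{M/F}(Z-F)=\beta_M(Z)$.

The following facts are standard. See~\cite[Sections 2 and 3]{bkm} for
(a) and (d), and~\cite{bw} for (c); part (b) follows from (a).

\begin{lemma}\label{lem:trans}
Let $\mathcal{N}$ be a presentation of a transversal matroid $M$.
\begin{itemize}
\item[(a)] Complements of sets in $\mathcal{N}$ are flats. A cyclic
set $Z$ meets exactly $r(Z)$ sets in $\mathcal{N}$. If $Z$ is a cyclic
flat, then the other sets have union $E-Z$ and present $M/Z$.
\item[(b)] If $M$ has no loops or isthmuses, then its components are
given by those of the incidence graph of $\mathcal{N}$.
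\item[(c)] Some presentation of $M$ consists of cocircuits.
\item[(d)] The maximal presentation of $M$ consists of $\beta(F)$
copies of $E-F$ for each cyclic flat $F$. In particular,
$\beta(F)\geq0$.
\end{itemize}
\end{lemma}

Since $E-X$ has rank $m-\eta(X)$ in $M^*$, part (a) has the following
dual form.

\begin{cor}\label{cor:dual}
At most $\eta(X)$ sets in a presentation of $M^*$ are contained in
$X$. Equality holds if $X$ is a flat of $M$.
\end{cor}

Call a connected matroid $M$ \emph{locally transversal} if $M/F$ is
transversal for each nonempty cyclic flat $F$. Connected transversal
matroids have this property, as do connected excluded minors for
$\cM$. For such a matroid, $\beta(F)=\beta_{M/F}(\emptyset)\geq0$ when
$F\ne\emptyset$, and we let $\cF(M)$ be the multiset that has
$\beta(F)$ copies of each nonempty cyclic flat $F$. It has
$r-\beta(\emptyset)$ members, all of which are proper subsets of $E$.
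If $\delta(X)$ is the number of members that contain $X$, then
\begin{equation}\label{eq:rank}
r(Z)=r-\delta(Z)\quad\text{for every nonempty cyclic set }Z.
\end{equation}
Thus, if $\cF(M)$ is empty, then $M$ is uniform, and every cyclic
order is a multi-path ordering.

\section{Blocks and a Characterization of Multi-Path
Matroids}\label{sec:char}

A maximal presentation can contain copies of $E$, and an antichain
with two or more members cannot. We first determine when such copies
can be replaced by proper arcs. We then turn to the condition on
cyclic flats that supplies the other arcs.

\subsection{Arc Systems}

An \emph{arc system} $\cH$ of period $k\geq1$ is a sequence of
nonempty proper arcs $H_t=(u_t,v_t]$, for $t\in\mathbb{Z}$, in which
$u_t$ and $v_t$ are strictly increasing, $u_{t+k}=u_t+n$, and
$v_{t+k}=v_t+n$. For $k\leq r\leq n$, let $M[\cH;r]$ be the
transversal matroid presented by $E-H_1,\ldots,E-H_k$ and $r-k$ copies
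of $E$. When $r=k$, this presentation is an antichain of arcs. Let
$h(X)$ be the number of arcs among $H_1,\ldots,H_k$ that contain $X$.

\begin{lemma}\label{lem:hall}
Let $M$ be $M[\cH;r]$.
\begin{itemize}
\item[(a)] Each arc $X$ has rank $\min\{|X|,r-h(X)\}$.
\item[(b)] An $r$-set $B$ is a basis if and only if
$|B\cap(u_t,v_s]|\leq r-(t-s+1)$ whenever $s\leq t$ and $u_t<v_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Exactly $r-h(X)$ sets of the presentation meet $X$. Suppose the union
of some of these misses an element $z$ of $X$. Each of them then has
its first element in $X$ after $z$ or its last element in $X$ before
$z$, and this gives distinct representatives in $X$. Part (a) now
follows from the defect form of Hall's theorem.

The conditions in (b) are necessary since $h((u_t,v_s])=t-s+1$. If $B$
is not a basis, take a minimal subfamily of the presentation that
violates Hall's condition on $B$. Its union is a proper arc, and the
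complementary arc $X$ satisfies $|B\cap X|>r-h(X)$. The intervals
$(u_j,v_j]$ that contain a fixed lift of $X$ are those with $j$ in
some range $s\leq j\leq t$, and the condition for this pair fails.
\end{proof}

When all $H_t$ have at least $r$ elements, set
$$\eta_t=\eta(H_t)=v_t-u_t-r+1\qquad\text{and}\qquad
d_t=u_{t+1}-u_t-1.$$
The inequality that governs membership in $\cM$ is
\begin{equation}\label{eq:room}
\sum_{t=1}^k\min\{d_t,\eta_t\}\leq m.
\end{equation}

\begin{lemma}\label{lem:room}
Let $M$ be $M[\cH;r]$, where $|H_t|\geq r\geq2$ for all $t$.
\begin{itemize}
\item[(a)] If \eqref{eq:room} holds, then the cyclic order is a
multi-path ordering of $M$.
\item[(b)] Assume $M^*$ has a presentation $(K_1,\ldots,K_m)$, and
each $K_i$ is contained in an arc $K'_i$ that lies in every $H_t$
containing $K_i$. Then \eqref{eq:room} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The arcs $(u,u+r-1]$ with $u_t+\eta_t<u<u_{t+1}$ can all be inserted
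between $H_t$ and $H_{t+1}$ while keeping both endpoint sequences
strictly increasing. There are $d_t-\min\{d_t,\eta_t\}$ of them. Since
$\sum d_t=n-k$, inequality~\eqref{eq:room} allows us to insert $r-k$
arcs per period. Call the resulting system $\cH'$. In the conditions
of Lemma~\ref{lem:hall}(b) for $\cH'$, if one of the indices
$s,\ldots,t$ belongs to an inserted arc, then $(u_t,v_s]$ has at most
$r-1-(t-s)$ elements, so the condition is vacuous. The other
conditions are also conditions for $\cH$. Thus, bases of $M$ are bases
of $M[\cH';r]$. The converse holds since the new presentation is
obtained by shrinking sets. This proves (a).

For (b), Corollary~\ref{cor:dual} shows that exactly $\eta_t$ of the
arcs $K'_i$ lie in $H_t$. Those whose first elements are not in
$(u_t,u_{t+1}]$ lie in $(u_{t+1},v_t]$. If there are any, then this
arc is nonempty and has nullity $\max\{0,\eta_t-d_t\}$ by
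Lemma~\ref{lem:hall}(a). By Corollary~\ref{cor:dual} again, at least
$\min\{d_t,\eta_t\}$ of the arcs $K'_i$ start in $(u_t,u_{t+1}]$.
Summing over a period gives~\eqref{eq:room}.
\end{proof}

\subsection{Blocks}

The following sets take the place of the fundamental flats
of~\cite{lpm2}.

\begin{dfn}
A \emph{block} of a connected matroid $M$ is the ground set of a
component of a minor $(M|G)/F$, where $F$ and $G$ are cyclic flats of
$M$ with $F\subsetneq G$.
\end{dfn}

The closure of any circuit is a block. Since the cyclic flats of $M^*$
are the complements of those of $M$, the two matroids have the same
blocks.

\begin{lemma}\label{lem:blocks}
In a multi-path ordering of a connected matroid, every block is an
arc.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be a presentation by an antichain of arcs. By
Lemma~\ref{lem:trans}(a), the minor $(M|G)/F$ is presented by the sets
$N\cap G$ with $N\in\mathcal{N}$ meeting $G$ but not $F$. Each set
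$N\cap G$ is obtained from $N$ by removing other members of
$\mathcal{N}$. None of these is contained in $N$, so only initial and
final parts of $N$ are removed, and $N\cap G$ is an arc. By
Lemma~\ref{lem:trans}(b), each component is a connected union of arcs,
and so is an arc.
\end{proof}

The same proof shows that blocks are intervals in a lattice path
ordering. The converse is a quick consequence of the description of
the facets of matroid polytopes.

\begin{lemma}\label{lem:linear}
If all blocks of a connected matroid $M$ are intervals in a linear
order on $E$, then $M$ is a lattice path matroid with respect to that
order.
\end{lemma}

\begin{proof}
By~\cite[Section 2]{fs}, an $r$-set $B$ is a basis if and only if
$|B\cap F|\leq r(F)$ for each flat $F$ for which $M|F$ and $M/F$ are
connected. For such a flat, $F$ and $E-F$ are blocks, so $F$ is an
initial or final segment. Thus, the bases are the $r$-sets $B$ with
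$r-r(E-X)\leq|B\cap X|\leq r(X)$ for all initial segments $X$. These
lower and upper bounds define the two bounding paths.
\end{proof}

\begin{lemma}\label{lem:monotone}
If all blocks of a connected matroid $M$ are arcs in a cyclic order,
then $M$ is locally transversal and $\cF(M)$ is monotone.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty cyclic flat. Each component of $M/F$ is a proper
arc, and so is linearly ordered; also, its blocks are blocks of $M$.
By Lemma~\ref{lem:linear} it is a lattice path matroid, so $M/F$ is
transversal. If $F\in\cF(M)$, then $E-F$ is in the maximal
presentation of $M/F$. Hence $M/F$ is connected, so $E-F$ is a block
and $F$ is an arc.

Now let $F\subset G$ be members of $\cF(M)$. Both $E-F$ and $E-G$ are
in the maximal presentation of the lattice path matroid $M/F$. In the
maximal presentation of a lattice path matroid with no isthmuses,
nested intervals share an end~\cite[Theorem 6.5(i)]{lpm2}. Hence $G-F$
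is an arc.
\end{proof}

\subsection{The Characterization}

The next lemma turns a monotone multiset into an arc system. In terms
of complements, the construction is the trimming of intervals used
in~\cite[Theorem 6.5]{lpm2} and~\cite[Lemma 3.2]{multi}. The point
here is that $M$ is not assumed to be transversal.

\begin{lemma}\label{lem:system}
Let $M$ be locally transversal. Assume $\cF(M)$ is monotone and has
$k$ members, with $1\leq k\leq r$. Given its listing $F_t=(a_t,b_t]$,
set
$$u_t=a_t-|\{s>t:a_s=a_t\}|,\qquad v_t=b_t+|\{s<t:b_s=b_t\}|.$$
Then the arcs $H_t=(u_t,v_t]$ form an arc system $\cH$ with
$|H_t|\geq r\geq2$, and $M=M[\cH;r]$.
\end{lemma}

\begin{proof}
We have $r\geq2$ since $M$ has a nonempty proper flat. Fix $t$, and
let $p=a_t-u_t$ and $q=v_t-b_t$. The members that contain $F_t$ are
$F_{t-q},\ldots,F_{t+p}$, so their complements present $M/F_t$. In the
linear order on $E-F_t$, the first $q$ of these complements are
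initial segments and the other $p+1$ are final segments. Since they
have a transversal, the first $q$ and the last $p+1$ elements of
$E-F_t$ form one. Thus, $(u_t-1,v_t]$ is the disjoint union of $F_t$
and a basis of $M/F_t$. Consequently
\begin{equation}\label{eq:H}
(u_t-1,v_t]\text{ spans }M,\qquad r(H_t)=r-1,\qquad\cyc(H_t)=F_t,
\end{equation}
and $r\leq|H_t|<n$.

If $a_{t+1}=a_t$, then $u_{t+1}=u_t+1$. Otherwise $u_t=a_t<a_{t+1}$.
In that case, $u_{t+1}\leq u_t$ would give $F_t\subseteq H_{t+1}$ and
would put the element $a_t+1$ of $F_t$ in $H_{t+1}-F_{t+1}$, contrary
to~\eqref{eq:H}. Hence $u_t$ is strictly increasing, and by symmetry
so is $v_t$.

We claim that $r((u_t,v_s])\leq r-(t-s+1)$ if $s\leq t$ and $u_t<v_s$.
For $t=s$ this is in~\eqref{eq:H}. For $t>s$, the arcs $(u_{t-1},v_s]$
and $H_t$ both contain $(u_t,v_s]$, and their union spans $M$
by~\eqref{eq:H}. Semimodularity and induction give the claim. By
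Lemma~\ref{lem:hall}(b), bases of $M$ are bases of $M[\cH;r]$.
Conversely, by~\eqref{eq:rank}, a circuit $C$ of $M$ lies in at least
$r-r(C)$ of $H_1,\ldots,H_k$. It therefore meets fewer than $|C|$ sets
in the presentation of $M[\cH;r]$, and so is dependent there.
\end{proof}

We can now prove the first main result. Since disconnected multi-path
matroids are lattice path matroids, it suffices to treat connected
matroids.

\begin{thm}\label{thm:char}
A cyclic order on the ground set of a connected matroid $M$ is a
multi-path ordering if and only if
\begin{itemize}
\item[(i)] every block of $M$ is an arc,
\item[(ii)] $\beta_M(\emptyset)\geq0$, and
\item[(iii)] $\beta_{M^*}(\emptyset)\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:blocks} and~\ref{lem:trans}(d),
since $\cM$ is closed under duals. Assume (i)--(iii) hold. We may
assume that $M$ is not uniform. Lemmas~\ref{lem:monotone}
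and~\ref{lem:system} then apply to both $M$ and $M^*$. Thus, $M$ is
$M[\cH;r]$, and $M^*$ is a transversal matroid whose maximal
presentation consists of arcs. Part (b) of Lemma~\ref{lem:room}
gives~\eqref{eq:room}, and part (a) completes the proof.
\end{proof}

If $\mu$ is the M\"obius function of the lattice of cyclic flats, then
(ii) and (iii) say that $\sum_Z\mu(\emptyset,Z)r(Z)\leq0$ and
$\sum_Z\mu(Z,E)\eta(Z)\geq0$. Neither can be omitted. The rank-$2$
matroid that consists of three parallel pairs satisfies (i) and (iii)
but not (ii), and its dual satisfies (i) and (ii) but not (iii).

\section{Recognizing Multi-Path Matroids}\label{sec:recog}

A multi-path matroid can have exponentially many cyclic flats, but
polynomially many sets suffice to find a multi-path ordering. Ranks,
components, and maximal presentations of transversal matroids can be
computed in polynomial time (see~\cite[Section 6]{lpm2}). So can a
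cyclic order in which given sets are arcs, if there is one~\cite{bl}.

\begin{thm}\label{thm:recog}
There is a polynomial-time algorithm that decides, given a set system,
whether the transversal matroid it presents is a multi-path matroid.
\end{thm}

\begin{proof}
If the matroid $M$ is disconnected, use the algorithm for lattice path
matroids~\cite[Theorem 6.6]{lpm2}. Otherwise proceed as follows.
\begin{itemize}
\item[(1)] Find $\cF(M)$ from the maximal presentation. Accept if it
is empty.
\item[(2)] Find a cyclic order in which $F$, $F-G$, and the components
of $M|(F\cap G)$ are arcs for all $F,G\in\cF(M)$, including $F=G$.
Reject if there is none.
\item[(3)] Form the arc system of Lemma~\ref{lem:system}. Accept if
and only if \eqref{eq:room} holds.
\end{itemize}
By Lemma~\ref{lem:room}(a), only multi-path matroids are accepted.

Conversely, let $\sigma$ be a multi-path ordering of $M$. Each
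component of $M|(F\cap G)$ is a singleton or a block, so $\sigma$
meets the requirements of step (2). The order found in that step need
not be $\sigma$. However, $M^*$ is transversal, so by
Lemma~\ref{lem:room}(b) it suffices to show that each set $K\ne E$ in
the maximal presentation of $M^*$ is a component of some
$M|(F\cap G)$.

Such a set $K$ is a proper cyclic flat of $M$, and $M|K$ is connected
since its dual $M^*/(E-K)$ has $K$ in its maximal presentation. Thus,
$K$ is an arc of $\sigma$. In the listing of $\cF(M)$ for $\sigma$,
let $F_s,\ldots,F_t$ be the intervals that contain a lift of $K$. By
Lemma~\ref{lem:trans}(a), $K$ is the intersection of these members, so
$K=(a_t,b_s]$. The component of $M|(F_s\cap F_t)$ that contains $K$ is
an arc that contains neither $a_t$ nor $b_s+1$, so it is $K$.
\end{proof}

\section{A Family of Excluded Minors}\label{sec:family}

We construct matroids that violate~\eqref{eq:room} by exactly one, and
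in which relaxing any of several circuit-hyperplanes removes the
violation.

An \emph{excursion} is a pair of binary words $(1\alpha0,\,0\alpha'1)$
in which $\alpha$ and $\alpha'$ have the same length and the same
number of ones, and each prefix of $\alpha$ has at least as many ones
as the prefix of $\alpha'$ of that length. The excursion $(10,01)$ is
\emph{short}. Concatenate excursions to obtain two words of length
$n$, with $k$ ones each, and repeat both words periodically. Let $u_t$
and $w_t$ be the positions of the $t$-th ones in the first and second
word. Then $u_t<w_t$ and $u_{t+1}\leq w_t+1$, with equality when an
excursion ends at $w_t$. Set
$$r=k+1,\qquad v_t=w_t+r-1,\qquad H_t=(u_t,v_t].$$
Thus, $\eta_t=w_t-u_t\geq\max\{1,d_t\}$. Call $H_t$ \emph{isolated} if
it comes from a short excursion.

\begin{thm}\label{thm:family}
Assume that $v_t-u_t\leq n/2+r/6$ for all $t$, and that each element
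is in some, but not all, of the isolated arcs. Then $M=M[\cH;r]$ is an
excluded minor for $\cM$.
\end{thm}

\begin{proof}
We first prove the following statement.
\begin{quote}
{\bf(\ref{thm:family}.1)} \ If a nonempty cyclic set $K$ lies in some
$H_s$, then the arcs of $\cH$ that contain $K$ are consecutive and
their intersection is an arc.
\end{quote}
Lift $K$ into $(u_s,v_s]$. It suffices to show that every
$H_t\supseteq K$ has a lift that contains this lift of $K$. If not,
then $E-H_t$ lies inside $H_s$, between two elements $x$ and $y$ of
$K$. Hence $|K|\leq|H_s|+|H_t|-n\leq r/3$. The two arcs with ends $x$
and $y$ contain $E-H_t$ and $E-H_s$, respectively, so each has at
least $n/2-r/6+2$ elements. Each therefore lies in at most $r/3$ of
$H_1,\ldots,H_k$. Any arc that contains $K$ contains one of the two,
so Lemma~\ref{lem:trans}(a) gives $r(K)=r-h(K)\geq r/3\geq|K|$. This
contradicts $K$ being cyclic.

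If $M^*$ were transversal, it would have a presentation by circuits of
$M$. Then (\ref{thm:family}.1) and Lemma~\ref{lem:room}(b) would
give~\eqref{eq:room}. The left side of that inequality is
$\sum d_t=n-k=m+1$, so $M\notin\cM$.

There are at least two isolated arcs, so $2\leq k\leq n-2$. By
Lemma~\ref{lem:hall}(a), $M$ has no loops or isthmuses. Let $H_j$ be
isolated, let $\cH_j$ be obtained from $\cH$ by omitting it in each
period, and let $M_j$ be $M[\cH_j;r]$. Since $d_j=\eta_j=1$ and
$d_{j-1}=\eta_{j-1}$, the omission lowers the left side
of~\eqref{eq:room} by one. Hence $M_j\in\cM$.

We have $|H_j|=r$, $u_{j+1}=u_j+2$, and $v_{j-1}=v_j-2$. Therefore
$v_s-u_t\leq r-(t-s+1)$ whenever $s\leq j\leq t$ and $s<t$. By
Lemma~\ref{lem:hall}(b), the bases of $M$ are the bases of $M_j$ other
than $H_j$. Thus, $M\del f=M_j\del f$ for $f\in H_j$, and $M/f=M_j/f$
for $f\notin H_j$. By hypothesis, every single-element deletion and
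contraction of $M$ arises in this way.
\end{proof}

\begin{cor}\label{cor:lower}
For all large $n$, there are at least $4^n/n^{O(1)}$ excluded minors
for $\cM$ on $n$ elements.
\end{cor}

\begin{proof}
Fix integers $L_1,\ldots,L_{100}$, differing by at most one, with
$\sum(L_i+4)=n$. Alternate $100$ short excursions with excursions in
which $\alpha$ and $\alpha'$ have length $L_i$ and have
$\lfloor L_i/2\rfloor$ ones. Any two words of this length and weight
satisfy the prefix condition after a suitable common rotation. Hence
there are at least $\prod_i4^{L_i}/(L_i+1)^3$ choices. For all of
them, $r$ and the isolated arcs $C_1,\ldots,C_{100}$ are the same,
$n/2-50\leq k\leq n/2$, and $|H_t|\leq n/2+n/100$. Thus,
Theorem~\ref{thm:family} applies. It remains to show that at most
$n^{100}$ choices give any one isomorphism class.

By Lemma~\ref{lem:trans}(a) and (\ref{thm:family}.1), each nonempty
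proper cyclic flat is an arc $(u_t,v_s]$ with $s\leq t$. The indices
$s$ and $t$ belong to the same excursion, for otherwise
$v_s-u_t\leq r-(t-s+1)$ and the arc would be independent. It follows
that the flat has between $n/3$ and $2n/3$ elements. It also follows
that $\cyc(C_i)=C_i$, so the cyclic hyperplane $C_i$ is one of the at
most $n$ members of $\cF(M)$. Hence it suffices to show that two
choices are equal if their matroids are related by an isomorphism that
fixes each set $C_i$.

Such an isomorphism fixes the arcs $C_i-C_{i+1}$ (indices modulo
$100$), which partition $E$. An arc that contains one of these parts
and is disjoint from another is determined by the sizes of its
intersections with the parts. Hence the isomorphism fixes each cyclic
flat, so the two matroids have the same maximal presentation and are
equal. By Lemma~\ref{lem:hall}(a), the matroid determines $h(X)$ for
all arcs $X$ with $|X|\geq r$. These numbers determine $\cH$, and so
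the two words.
\end{proof}

\section{The Number of Excluded Minors}\label{sec:count}

An antichain of arcs is determined by its sets of first and last
elements and by how one first element is paired. Thus, $\cM$ has
$O(n4^n)$ members on $n$ elements. It has at least $4^n/n^{O(1)}$,
since pairs of paths that meet only at their ends are counted by
Catalan numbers, and at most two such pairs give the same
matroid~\cite[Theorem 5.6]{lpm2}. In this section we prove the same
estimate for the excluded minors.

A matroid that is not $3$-connected is a direct sum or a $2$-sum of
two proper minors that together have at most $n+2$ elements. Hence at
most $n^{O(1)}4^n$ excluded minors are not $3$-connected. From now on,
$M$ is a $3$-connected excluded minor for $\cM$ with $n\geq4$, and
$\cF$ is $\cF(M)$. Every $M\del f$ and $M/f$ is a connected multi-path
matroid; fix a multi-path ordering of each.

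\begin{lemma}\label{lem:minors}
Let $f$ be in $E$.
\begin{itemize}
\item[(a)] The members of $\cF(M\del f)$ are the nonempty sets
$\cyc(F-f)$ with $F\in\cF$.
\item[(b)] The sets $F-f$ with $f\in F\in\cF$ form a submultiset of
$\cF(M/f)$.
\item[(c)] The matroid $M$ is determined by $E$, $r$, and $\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $\cyc(F-f)$ are cyclic flats of $M\del f$.
By~\eqref{eq:rank}, a nonempty cyclic flat $Z$ of $M\del f$ lies in
exactly $r-r(Z)$ of them. These equations define $\beta_{M\del f}$, so
(a) holds. Part (b) holds since $(M/f)/(F-f)=M/F$. By (b), if
$f\in X$, then at least $\delta(X)$ of the $r-1$ sets in the maximal
presentation of $M/f$ miss $X-f$, so $r(X)\leq r-\delta(X)$. Equality
holds for circuits. Thus, a set is dependent if and only if it has a
nonempty subset $X$ with $|X|>r-\delta(X)$, which proves (c).
\end{proof}

Call $f$ a \emph{pivot} of some members of $\cF$ if it is in all of
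them or in none of them. By Lemmas~\ref{lem:blocks},
\ref{lem:monotone}, and~\ref{lem:minors}, these members (with $f$
removed) are monotone in the ordering of $M/f$ or of $M\del f$,
respectively. Thus, on any set $Y\subseteq E-f$, the traces of these
members, of their complements, and of their differences are arcs of
one cyclic order. We often use the following consequence.
\begin{quote}
{\bf(P)} \ \emph{Let $|Y|=3$, and let four members of $\cF$ have a
pivot outside $Y$. Their traces on $Y$ are not $Y$ and the three
singletons, nor are they $\emptyset$ and the three pairs.}
\end{quote}
Indeed, in the first case $Y$ lies in a proper arc $G$, and the member
that contains only the middle element of $Y$ lies in $G$ and contains
neither end of $G$. The second case follows by taking complements.

Fix $e\in E$. Let $\cF_0$ consist of the members of $\cF$ that do not
contain $e$, and let $\cF_1$ consist of the others. Each \emph{family}
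$\cF_i$ has $e$ as a pivot, so, unless it is empty, it has a listing
$(F_t)$ of period $k_i\leq n$. \emph{Step} $t$ of a family goes from
$F_t$ to $F_{t+1}$. At this step the elements of $F_t-F_{t+1}$
\emph{leave} and those of $F_{t+1}-F_t$ \emph{enter}; these are
\emph{events}. In one period of a family, an element either has no
events, or leaves once and enters once. Monotonicity gives the
following rule.
\begin{quote}
{\bf(Q)} \ \emph{If $x$ leaves at an earlier step than $y$, then $x$
next enters no later than $y$ does. The same holds with entering and
leaving exchanged.}
\end{quote}
Reversing a cyclic order reverses the listing and exchanges entering
and leaving. The \emph{pattern} of $x$ in $\cF_i$ is the set of $t$,
modulo $k_i$, with $x\in F_t$. By Lemma~\ref{lem:minors}(c), $M$ is
determined up to isomorphism by $r$, $k_0$, $k_1$, and the number of
elements of $E-e$ with each pair of patterns. A \emph{window} is a set
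of consecutive steps of one family; it is \emph{long} if it has more
than one step.

\begin{thm}\label{thm:count}
There is a constant $c$ such that, for all large $n$, the number of
excluded minors for the class of multi-path matroids on $n$ elements
is between $n^{-c}4^n$ and $n^c4^n$.
\end{thm}

\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, the
difficulty is that the two families are monotone in different cyclic
orders. In outline, (\ref{thm:count}.1) shows that only two of the
four events of an element carry information, and (\ref{thm:count}.2)
and (\ref{thm:count}.3) show that the two orders fit together in
boundedly many pieces, apart from transpositions at circuits. In
(\ref{thm:count}.4) we encode $M$ at a cost of one bit per event, and
we show that the transpositions add nothing to this cost.

\begin{quote}
{\bf(\ref{thm:count}.1)} \ One can mark $O(1)$ steps so that each
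element has at most two events at unmarked steps in the two families
together.
\end{quote}

\begin{proof}[Proof of (\ref{thm:count}.1).]
There are four kinds of events: entering and leaving in each family.
Fix three kinds. Let $Y$ be a set of elements that have events of all
three kinds, at pairwise distinct steps for each kind. It suffices to
bound $|Y|$, for we can then take a maximal such $Y$ for each triple
of kinds and mark the steps of its events.

Assume $Y$ is large, and consider either family. By passing to a
subset, we may assume $F_1$ contains all of $Y$ or none of it. For
$x\in Y$, the indices $t\in\{1,\ldots,k_i\}$ for which exactly one of
$F_1$ and $F_t$ contains $x$ form a nonempty interval. By Ramsey's
theorem, we may assume these intervals are pairwise disjoint or have a
common point. In the first case, the traces of the family on $Y$
include all singletons or all complements of singletons. In the
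second, they include a maximal chain of subsets of $Y$; for the family
that supplies two of the three kinds, (Q) shows that they also include
the chain of complements. By the Erd\H{o}s--Szekeres theorem, we may
assume that $Y=\{x_1,x_2,x_3,x_4\}$ and that, if both families are in
the second case, then both have all the traces $\{x_1,\ldots,x_j\}$.

Suppose $A_j\in\cF_0$ and $B_j\in\cF_1$ have trace
$\{x_1,\ldots,x_j\}$ for $1\leq j\leq4$. Then $x_1$ is a pivot, and
the differences $B_j-A_{j-1}$ show that $e$ is adjacent to each of the
other elements in a cyclic order on $\{e,x_2,x_3,x_4\}$. This is
impossible. If $\cF_1$ has all singletons as traces, or $\cF_0$ has
all their complements, then the pivot $x_4$ likewise gives $e$ three
neighbors.

Two cases remain. If $\cF_0$ has all singletons as traces, then some
member of $\cF_1$ has a trace $Y-x$, and the pivot $x$ contradicts
(P). If $\cF_1$ has all complements of singletons as traces, then some
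member of $\cF_0$ has a trace $\{x\}$, and again the pivot $x$
contradicts (P).
\end{proof}

\begin{quote}
{\bf(\ref{thm:count}.2)} \ For any $G\in\cF$, the steps of each family
can be partitioned into $O(1)$ windows so that the elements that leave
in any one long window are all in $G$ or all outside $G$, and likewise
for the elements that enter.
\end{quote}

\begin{proof}[Proof of (\ref{thm:count}.2).]
By symmetry we consider only leaving. Call a window \emph{split} if an
element of $G$ and an element outside $G$ leave in it. It suffices to
bound the number of disjoint split windows, since we can then cut off
minimal split windows one after another and make the last step of each
a window by itself.

Let $W_1,\ldots,W_N$ be disjoint split windows, in order, in one
period. Let $g\in G$ leave in $W_1$ and let $f\notin G$ leave in
$W_2$. By (Q), among the members from the start of $W_3$ to the end of
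$W_N$, an initial portion misses $f$ and the rest contain $g$. Hence
there are at least $(N-3)/2$ windows whose members, together with $G$,
have a common pivot, which leaves in none of these windows. We show
that there are at most $12$ such windows.

Suppose no element has two events in a window that goes from $F_s$ to
$F_t$. Then $F_s-F_t$ meets both $G$ and its complement. For different
windows these differences are disjoint arcs in the order given by the
pivot. Since $G$ is also an arc, there are at most two windows of this
sort.

Suppose that in each of six windows $V_1,\ldots,V_6$, in order, some
element enters and later leaves. By (Q), no element that has events is
in all members of any $V_j$. For $j=1,3,5$, let $g_j\in G$ leave at
step $t_j\in V_j$. The pattern of $g_j$ is a cyclic interval that ends
at $t_j$ and does not cover $V_{j-1}$, where $V_0=V_6$. Hence
$F_{t_1},F_{t_3},F_{t_5}$ have singleton traces on $\{g_1,g_3,g_5\}$,
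contrary to (P). The complementary argument, using elements outside
$G$, shows that there are at most five windows in which some element
leaves and later enters.
\end{proof}

Mark steps as in (\ref{thm:count}.1), including at least one step of
each nonempty family. Call the two members at the ends of a marked
step \emph{marked}. Partition $E-e$ into $O(1)$ \emph{classes}
according to membership in the marked members. The elements of a class
have the same events at marked steps. Applying (\ref{thm:count}.2) to
all marked members and refining gives a \emph{window partition}: there
are $O(1)$ windows, each marked step is a window, and in each long
window the entering elements lie in one class, as do the leaving
elements.

A class is \emph{mixed} if its elements have exactly one marked event,
and so exactly one unmarked event, in each family. By
(\ref{thm:count}.1), an element that has unmarked events in both
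families is in a mixed class. We say that $A\in\cF_0$ and $B\in\cF_1$
\emph{cross} on a mixed class $Y$ if both $Y\cap A\cap B$ and
$Y-(A\cup B)$ are nonempty.

\begin{quote}
{\bf(\ref{thm:count}.3)} \ After $O(1)$ further steps are marked, the
following holds. If $A$ and $B$ cross on a mixed class $Y$, then $B$
is a circuit and $|Y\cap A\cap B|=|Y-(A\cup B)|=1$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:count}.3).]
Let $X$ be a mixed class for the present marking. By reversing
listings if necessary, assume that the unmarked events of $x\in X$ are
entering in $\cF_0$, at step $\tau_0(x)$, and leaving in $\cF_1$, at
step $\tau_1(x)$. Number the steps so that the marked events of $X$
are at step $0$. The traces of $\cF_0$ on $X$ are then the sets
$\{x:\tau_0(x)<t\}$, and those of $\cF_1$ are the sets
$\{x:\tau_1(x)\geq t\}$. Write $x\prec y$ if $\tau_0(x)<\tau_0(y)$ and
$\tau_1(x)<\tau_1(y)$.

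No four elements of $X$ have $\tau_0$ strictly increasing and $\tau_1$
strictly decreasing, since this is the first configuration excluded in
the proof of (\ref{thm:count}.1). Hence on any subset of $X$ the pair
$(\tau_0,\tau_1)$ has at most three coordinatewise minimal values, and
at most three maximal values.

A \emph{box} is the set of elements of $X$ with $\tau_0$ and $\tau_1$
in two given windows of the window partition. In each box, select one
element for each minimal value. For each selected element $\ell$, do
the same in the set of elements $x$ of the box with $\ell\prec x$.
Make the corresponding two rounds of selections with maximal values.
For all $X$, mark the steps $\tau_0$ and $\tau_1$ of the selected
elements; also mark the first step of every window.

Let $Y$ be a mixed class for the new marking. It lies in an old mixed
class $X$, and on $Y$ each of $\tau_0$ and $\tau_1$ stays strictly
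between two consecutive marked steps. Hence $Y$ lies in one box, both
windows of that box are long, and the box contains selected elements
with
$$\ell_1\prec\ell_2\prec z\prec h_1\prec h_2\qquad
\text{for all }z\in Y.$$
Assume $x\in Y\cap A\cap B$ and $y\in Y-(A\cup B)$. In $\cF_0$, let
$A_1$ be the member just after $\ell_2$ enters, and let $A_2$ and
$A_3$ be the members just before and just after $h_1$ enters. In
$\cF_1$, let $B_1$, $B_2$, and $B_3$ be the members just after
$\ell_1$, $h_1$, and $h_2$ leave. The incidences are as follows.
$$\begin{array}{c|ccccccc}
 &\ell_1&\ell_2&x&y&h_1&h_2&e\\ \hline
A_1&1&1&0&0&0&0&0\\
A  &1&1&1&0&0&0&0\\
A_2&1&1&1&1&0&0&0\\
A_3&1&1&1&1&1&0&0
\end{array}
\qquad
\begin{array}{c|ccccccc}
 &\ell_1&\ell_2&x&y&h_1&h_2&e\\ \hline
B_1&0&1&1&1&1&1&1\\
B  &0&0&1&0&1&1&1\\
B_2&0&0&0&0&0&1&1\\
B_3&0&0&0&0&0&0&1
\end{array}$$
Only elements of $X$ enter in the first window of the box, and only
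elements of $X$ leave in the second. Thus, along $A_1,A,A_2,A_3$ the
traces on $X$ increase and those on $E-X$ weakly decrease. Along
$B_1,B,B_2,B_3$ the traces on $X$ decrease and those on $E-X$ weakly
increase.

Let $f$ be a pivot of $A_1,A,A_2$, let $\ell\in\{\ell_1,\ell_2\}-f$,
and let $h\in\{h_1,h_2,e\}-f$. On $\{\ell,x,y,h\}$, the sets $A$ and
$A_2-A_1$ have traces $\{\ell,x\}$ and $\{x,y\}$. Therefore, in the
order given by $f$,
\begin{equation}\label{eq:star}
\text{no arc has trace }\{x,h\}\text{ on }\{\ell,x,y,h\}.
\end{equation}
Since $B$ has that trace, $A_1,A,A_2,B$ have no pivot, that is,
\begin{equation}\label{eq:nopivot}
A_1\cap A\cap A_2\cap B=\emptyset\qquad\text{and}\qquad
A_1\cup A\cup A_2\cup B=E.
\end{equation}

We first show that $B$ is a circuit. Let $T=B-(A_1\cup A\cup A_2)$,
which contains $h_1$, $h_2$, and $e$. For $f\in T$, the set
$\cyc(B-f)$ is an arc for $M\del f$, and its complement in $B$ is the
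series class of $f$ in $M|B$. By~\eqref{eq:star}, this series class
contains $x$ or contains all of $h_1,h_2,e$. Hence $h_1,h_2,e$ lie in
one series class $S$. Let $Z=B-S=\cyc(B-e)$. We must show that $Z$ is
empty, so assume it is not.

By Lemma~\ref{lem:minors}(a), $Z$ is in $\cF(M\del e)$, as are
$A_1,A_2,A_3$. If some $z\in Z$ were in $A_2-A_1$, then $z$ would be
in $X$, and the arcs $A_2$, $A_3-A_1$, and $A_3-Z$ would make
$\ell_1,z,h_1$ pairwise adjacent in a cyclic order on
$\{\ell_1,z,h_1,h_2\}$. Thus, $Z$ misses $A_2-A_1$. In particular
$x\in S$, so $T\subseteq S$. Any element of $Z\cap X$ is therefore in
$A_2$, hence in $A_1$ and $A$, contrary to~\eqref{eq:nopivot}. So
$Z\cap X=\emptyset$, which gives $Z\subseteq B_2\cap B_3$.

The set $S$ is a circuit of $M/Z$ with at least three elements, so $Z$
is a cyclic flat of $M/e$. So is $B_2-e$. Let $J$ be the component of
$((M/e)|(B_2-e))/Z$ that contains $h_2$. It is a block of $M/e$, and
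so is an arc. In $M/e/Z$, the set $J$ is dependent and omits the
element $h_1$ of the circuit $S-e$. Hence $J$ contains an element $w$
of $B_2-B$. Then $w\notin X$, so $w\in B_3$. For $z\in Z$, the arcs
$B-e$, $B_3-e$, and $J$ make $h_2,z,w$ pairwise adjacent in a cyclic
order on $\{y,h_2,z,w\}$. This contradiction shows that $B$ is a
circuit.

Next, $B\not\subseteq B_1$. Otherwise, by closure exchange, neither
$\ell_2$ nor $y$ would be in $\cl(B\cup\ell_1)$, since the flat $B_1$
contains them but not $\ell_1$. The closure of the circuit $B$ in
$M/\ell_1$ would then be a block that violates~\eqref{eq:star}. Take
$w\in B-B_1$. Then $w\notin X$, so $w\notin A_2$
by~\eqref{eq:nopivot}. Suppose $Y\cap A\cap B$ has a second element
$x'$. The element $x$ is a pivot of $A,A_2,B_1,B$. On
$\{\ell_1,y,h_1,x',w\}$, the traces of $A_2-B$, $B_1-A$, $A_2$, and
$B_1$ are
$$\{\ell_1,y\},\quad\{y,h_1\},\quad\{\ell_1,y,x'\},\quad
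\{y,h_1,x'\}.$$
These force both $y$ and $x'$ to be adjacent to both $\ell_1$ and
$h_1$, which is impossible in a cycle of length five.

Finally, $B_2\not\subseteq B$, since $B$ is a circuit and $B_2$ is a
different nonempty cyclic set. Take $w\in B_2-B$. Then $w\notin X$, so
$w\in A_1$ by~\eqref{eq:nopivot}. Suppose $Y-(A\cup B)$ has a second
element $y'$. The element $y$ is a pivot of $A_1,A,B,B_2$. On
$\{\ell_1,x,h_2,y',w\}$, the traces of $A-B_2$, $B-A_1$, $E-B_2$, and
$E-A_1$ are
$$\{\ell_1,x\},\quad\{x,h_2\},\quad\{\ell_1,x,y'\},\quad
\{x,h_2,y'\},$$
which is impossible for the same reason.
\end{proof}

Statements (\ref{thm:count}.1) and (\ref{thm:count}.3) remain true if
more steps are marked, since each new mixed class lies in an old one.

\begin{quote}
{\bf(\ref{thm:count}.4)} \ There are at most $n^{O(1)}4^n$
possibilities for $M$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:count}.4).]
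For a step $t$ of $\cF_i$, set
\begin{align*}
p_t&=|F_t-F_{t+1}|-
 |\{F\in\cF_i:F\supseteq F_{t+1},\ F\not\supseteq F_t\}|,\\
q_t&=|F_{t+1}-F_t|-
 |\{F\in\cF_i:F\supseteq F_t,\ F\not\supseteq F_{t+1}\}|.
\end{align*}
By~\eqref{eq:rank}, $p_t\geq\eta(F_t\cup F_{t+1})-\eta(F_{t+1})$.
Since $F_t\cup F_{t+1}$ is cyclic, $p_t$ is positive if some element
leaves at step $t$; otherwise it is zero. The analogous statements
hold for $q_t$. For $\cF_1$ these bounds are equalities, since any
member of $\cF$ that contains a member of $\cF_1$ is in $\cF_1$. Hence
\begin{equation}\label{eq:walk}
\eta(F_{t+1})=\eta(F_t)+q_t-p_t\geq1\qquad\text{in }\cF_1.
\end{equation}

For $s<j\leq s+k_i$, the listing shows that $F_j\supseteq F_s$ if and
only if nothing leaves between $F_s$ and $F_j$ or nothing enters
between $F_j$ and $F_{s+k_i}$. Thus, the sequence $(p_t,q_t)$
determines all inclusions in the family, and so determines how many
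elements leave and enter at each step. The elements that have events
leave in their cyclic order and enter in their cyclic order. Hence
this sequence, together with $|F_1|$ and the size of the intersection
of the family, determines how many elements have each pattern.

Let $s<s'$ be successive steps at which $p$ is positive. The members
$F_{s+1},\ldots,F_{s'}$ contain $F_{s+1}$. By the previous paragraph,
if one of them contains $F_s$, then it contains every member of the
family. Equal members are consecutive in the listing, so this happens
for at most one $s$ in a period. Mark that step, and the corresponding
step for $q$. If $s$ is unmarked, we now have
$$\sum_{s\leq t<s'}(p_t+1)=p_s+s'-s\leq|F_s-F_{s+1}|,$$
and we call the entries $p_t$ in this sum \emph{free}. Define the free
entries $q_t$ in the same way, using the reversed listing. By
(\ref{thm:count}.1), summing over all free entries $z$ of both
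families gives
\begin{equation}\label{eq:total}
\sum(z+1)\leq2n.
\end{equation}
The other entries form $O(1)$ runs and vanish except at marked steps.

Take a window partition for the final marking. The \emph{header} of
$M$ records the following information:
\begin{itemize}
\item $r$, $k_0$, $k_1$, the marked steps, and the windows;
\item the positions and values of the entries that are not free;
\item for each family, $|F_1|$, $\eta(F_1)$, and the size of the
intersection of the family;
\item the classes that enter and leave in each long window;
\item for each class and each of the $O(1)$ patterns with no event in
a long window, the number of elements of that class with that pattern.
\end{itemize}
This takes $O(\log n)$ bits. The header and the free entries
determine, for each class and each family separately, how many
elements of the class have each pattern. It remains to pair the
patterns in $\cF_0$ with those in $\cF_1$.

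In a class that is not mixed, each element has no unmarked event in at
least one family, and its pattern in that family is determined by the
class. Hence there is only one possible pairing.

On a mixed class $Y$, the traces of each family form a chain, so the
pairing is determined by the numbers $|Y\cap A\cap B|$ with
$A\in\cF_0$ and $B\in\cF_1$. If $A$ and $B$ do not cross, this number
is $\max\{0,|Y\cap A|+|Y\cap B|-|Y|\}$. If they cross, then by
(\ref{thm:count}.3) it is $1$, and $Y\cap A$ is the unique trace of
size $|Y-B|$. So it suffices to know which traces of $\cF_1$ on $Y$
take part in a crossing. Each nonempty trace is that of a member
$F_t$ from which an element of $Y$ leaves at an unmarked step $t$, or
of a member $F_{t+1}$ that an element of $Y$ enters at such a step. By
(\ref{thm:count}.3), we need a bit for this member only if it is a
circuit. Add to the header the $O(1)$ bits that arise at one-step
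windows. At a step $t$ in a long window of $\cF_1$, we then need at
most
\begin{itemize}
\item one bit if $p_t>0$ and $\eta(F_t)=1$, and
\item one bit if $q_t>0$ and $\eta(F_{t+1})=1$.
\end{itemize}
In either case \eqref{eq:walk} shows that $p_t$ and $q_t$ are both
positive, and so both are free.

Fix a header. A \emph{record} is a choice of the free entries, subject
to \eqref{eq:walk} and \eqref{eq:total}, together with these bits. Its
\emph{weight} is $\prod2^{-(z+1)}$, the product being over the free
entries. By~\eqref{eq:total}, each record has weight at least
$4^{-n}$. We finish the proof by showing that the weights sum to at
most $1$.

Build a record one step at a time. It suffices to show that, given the
earlier steps, the choices at each step have total weight at most $1$.
Since $\sum_{z\geq0}2^{-(z+1)}=1$, this is clear except at a step $t$
of $\cF_1$ at which both $p=p_t$ and $q=q_t$ are free. There
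$\nu=\eta(F_t)$ is already known.

For $j\geq0$, the pairs with $p-q=j$ have total weight $2^{-j}/3$. If
$\nu\geq2$, then a bit can occur only when $p-q=\nu-1$, which adds at
most $2^{1-\nu}/3$ to the total. The pairs with $p-q\geq\nu$ are
excluded by~\eqref{eq:walk}, which removes exactly $2^{1-\nu}/3$. If
$\nu=1$, then $q\geq p$. The pairs with $p=0$ have weight $1/2$ and no
bits; those with $q>p>0$ have weight $1/12$ and one bit; those with
$q=p>0$ have weight $1/12$ and two bits. The total is
$1/2+2/12+4/12=1$.

Thus, each of the $n^{O(1)}$ headers has at most $4^n$ records.
\end{proof}

With the bound for excluded minors that are not $3$-connected, this
proves the theorem.
\end{proof}

Mayhew, Newman, and Whittle~\cite{fractal} call a minor-closed class
\emph{strongly fractal} if the ratio of the number of its $n$-element
members to the number of its $n$-element excluded minors tends to
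zero. Theorem~\ref{thm:count} places this ratio for $\cM$ between
$n^{-O(1)}$ and $n^{O(1)}$. Our bounds do not determine the polynomial
factor, and so do not decide whether $\cM$ is strongly fractal.

\end{document}
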